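# Sticky-reflecting diffusion as a curve of maximal slope: chain rule, strong convergence, and the sharp range of boundary diffusivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casteras, Monsaingeon and Santambrogio showed that, on a smooth convex domain with boundary diffusivity $a=1$, a subsequence of the JKO scheme converges to a weak solution of the sticky Fokker–Planck equation satisfying an energy dissipation inequality. They left open whether the square root of their dissipation is an upper gradient, and conjectured that it equals the metric slope. We prove the upper gradient property on every bounded Lipschitz domain and for every $a\ge1$. The diffusion is the unique curve of maximal slope. The whole JKO family converges to it in total variation, uniformly on $[0,\infty)$, for every integrable initial density. For $a<1$, no distance inducing the usual topology produces the diffusion. The slope conjecture is false, but it holds for densities bounded above and away from zero, and hence along the flow. We also prove that the JKO scheme of the entropy converges to the heat flow on every compact metric measure space.

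## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$, and let $a\ge0$, $b>0$. The law $\rho=\omega+\gamma$ of sticky-reflecting Brownian motion, split into interior and boundary parts, solves
$$
\partial_t\omega=\Delta\omega\ \text{ in }\Omega,\qquad \omega=b\gamma\ \text{ on }\Gamma,\qquad \partial_t\gamma=a\Delta_\Gamma\gamma-\partial_\nu\omega\ \text{ on }\Gamma. \tag{1}
$$
Put $\mu=b\,\mathcal L^N|_\Omega+\mathcal H^{N-1}|_\Gamma$ and
$$
V=\{u\in L^2(\mu):\ u|_\Omega\in H^1(\Omega),\ u|_\Gamma=\operatorname{tr}(u|_\Omega)\in H^1(\Gamma)\},\qquad
Q_a(u)=b\int_\Omega|\nabla u|^2+a\int_\Gamma|\nabla_\Gamma u|^2 .
$$
We set $Q_a=+\infty$ outside $V$. For $a=0$ the requirement $u|_\Gamma\in H^1(\Gamma)$ is dropped.

The form $Q_a$ is a Dirichlet form, and its Markov semigroup $S^a_t$ extends to $L^1(\mu)$. A *density* is a function $f\ge0$ with $\int f\,d\mu=1$, and we identify it with $f\mu$. The *solution of* (1) with initial density $f_0$ is the variational solution $\rho_t=(S_t^af_0)\mu$.

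With $H(z)=z\log z-z+1$, the entropy and the dissipation are
$$
\mathcal E(f\mu)=\int H(f)\,d\mu,\qquad \mathcal D(f\mu)=4Q_a(\sqrt f).
$$
Both are $+\infty$ on measures that are not absolutely continuous with respect to $\mu$. Thus $\mathcal D=\int_\Omega|\nabla\omega|^2/\omega+a\int_\Gamma|\nabla_\Gamma\gamma|^2/\gamma$ under the constraint $\operatorname{tr}\omega=b\gamma$. For $a=b=1$ this is the functional of [CMS].

Given a distance $\mathsf d$ on $\overline\Omega$, let $W$ be its quadratic Wasserstein distance and $|\dot\rho_t|$ the metric speed. The slope is
$$|\partial\mathcal E|(\rho)=\limsup_{\sigma\to\rho}\frac{(\mathcal E(\rho)-\mathcal E(\sigma))^+}{W(\rho,\sigma)},$$
with value $+\infty$ where $\mathcal E=+\infty$. The JKO scheme is
$$
J_\tau\rho=\operatorname*{argmin}_\sigma\Big\{\frac{W^2(\rho,\sigma)}{2\tau}+\mathcal E(\sigma)\Big\},\qquad \rho^\tau_t=f_t^\tau\mu=J_\tau^{\lceil t/\tau\rceil}\rho_0 .
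$$
The minimizer exists and is unique, by compactness and strict convexity.

For $a\ge1$, the intrinsic distance of [CMN] is
$$
\mathsf d_a(x,y)=\inf\int_0^1\big(1_\Omega(\xi_t)+a^{-1/2}1_\Gamma(\xi_t)\big)|\xi_t'|\,dt,
$$
where the infimum is over Lipschitz curves in $\overline\Omega$ from $x$ to $y$. We call a distance $\mathsf d$ *$a$-admissible* if
$$
a^{-1/2}|x-y|\le \mathsf d(x,y)\le\mathsf d_a(x,y)
$$
and $\mathsf d$ is Euclidean in a neighbourhood of each point of $\Omega$. The distance $\mathsf d_a$ is $a$-admissible, and the Euclidean distance is $1$-admissible. Since $\overline\Omega$ is quasiconvex, admissible distances are bi-Lipschitz equivalent to the Euclidean one.

### Previous results

Casteras, Monsaingeon and Santambrogio [CMS] treat smooth convex $\Omega$, $a=b=1$ and $\mathcal E(\rho_0)<\infty$, and remark that other values of $b$ are similar. They prove that a subsequence of the scheme converges in $W$ to a weak solution of (1) with
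$$
\mathcal E(\rho_T)+\frac12\int_0^T\big(|\dot\rho_t|^2+\mathcal D(\rho_t)\big)\,dt\le\mathcal E(\rho_0)\qquad\text{for all }T>0. \tag{EDI}
$$
They also obtain exponential decay and propagation of pointwise bounds. They leave open whether $\sqrt{\mathcal D}$ is an upper gradient, which is needed for (EDI) to define a gradient flow. They prove $\mathcal D\le|\partial\mathcal E|^2$ and conjecture equality (their Conjecture 2).

Casteras, Monsaingeon and Nenna [CMN] derive $\mathsf d_a$ from large deviations. Bormann, Monsaingeon, Renger and von Renesse [BMRR] give a formal Otto calculus for all $a>0$. For $a<1$ and smooth $\Omega$, they exclude a JKO representation under regularity assumptions on the distance.

Without boundary mass, the upper gradient property is known on smooth non-convex domains, by Lierl and Sturm [LS] and by Casteras, Flaim and Monsaingeon [CFM]. On metric measure spaces, Ambrosio, Gigli and Savaré [AGS2] identify the heat flow with the entropy flow when the slope is lower semicontinuous. Theorem 3 shows that this hypothesis fails for sticky diffusion.

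### New results

**Theorem 1.** *Let $a\ge1$, $b>0$, and let $\mathsf d$ be $a$-admissible.*

1. *$\sqrt{\mathcal D}$ is a strong upper gradient of $\mathcal E$. That is, every absolutely continuous curve $(\sigma_t)_{t\in[0,T]}$ with $\mathcal E(\sigma_0)<\infty$ satisfies*
$$|\mathcal E(\sigma_T)-\mathcal E(\sigma_0)|\le\int_0^T\sqrt{\mathcal D(\sigma_t)}\,|\dot\sigma_t|\,dt.$$

*Now let $f_0$ be any density and let $\rho_t=f_t\mu$ be the solution of (1).*

2. *$\displaystyle\lim_{\tau\to0}\,\sup_{t\ge0}\|f_t^\tau-f_t\|_{L^1(\mu)}=0$.*
3. *For every $t>0$, $f_t$ is bounded above and away from zero, and $|\partial\mathcal E|^2(\rho_t)=\mathcal D(\rho_t)$. Constant upper and lower bounds on $f_0$ are preserved.*
4. *If $\mathcal E(\rho_0)<\infty$, then $(\rho_t)$ is the only locally absolutely continuous curve starting at $\rho_0$ that satisfies (EDI). Equality holds in (EDI), and*
$$-\frac d{dt}\mathcal E(\rho_t)=|\dot\rho_t|^2=\mathcal D(\rho_t)=|\partial\mathcal E|^2(\rho_t)\quad\text{for a.e. }t.$$
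*Moreover $\mathcal E(\rho_t)-\min\mathcal E\le e^{-2\lambda t}(\mathcal E(\rho_0)-\min\mathcal E)$ for some $\lambda=\lambda(\Omega,a,b)>0$.*

The range $a\ge 1$ is sharp. The next theorem asks only that the distance induce the right topology.

**Theorem 2.** *Let $0\le a<1$, and let $\mathsf d$ be any distance inducing the usual topology of $\overline\Omega$. There are a smooth positive density $f_0$ and a time $t>0$ such that $f^\tau_t$ converges in $L^1(\mu)$ to a limit different from $S^a_tf_0$.*

The next theorem settles the conjecture of [CMS].

**Theorem 3.** *Let $a\ge1$ and let $\mathsf d$ be $a$-admissible.*

1. *There is a continuous density with $\mathcal D<\infty$ and $|\partial\mathcal E|=\infty$. If $\Gamma$ is smooth, it can be taken in $C^1(\overline\Omega)$.*
2. *If $N\ge3$, there is also a density bounded away from zero with $\mathcal D<\infty$ and $|\partial\mathcal E|=\infty$.*
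3. *If $0<c\le f\le C$, then $|\partial\mathcal E|^2(f)=\mathcal D(f)$.*
4. *$\mathcal D$ is the lower semicontinuous envelope of $|\partial\mathcal E|^2$ for narrow convergence.*

Theorems 1 and 2 rest on a general result. Let $(X,\mathsf d)$ be a compact metric space with a finite Borel measure $\mu$ of full support. Define $\mathcal E$, $W$ and $J_\tau$ as above. The Sobolev space $W^{1,2}(\mu)$, the heat flow $P_t$ and the Fisher information $\mathcal I$ are recalled in Section 2. An *EDI curve* is a locally absolutely continuous curve on $[0,\infty)$ with $\mathcal E(\rho_0)<\infty$ that satisfies (EDI) with $\mathcal I$ in place of $\mathcal D$.

Following [H], a function $G\ge0$ is a *Hajłasz gradient* of $u$ if
$$|u(x)-u(y)|\le\mathsf d(x,y)\,(G(x)+G(y))$$
for all $x,y$ outside a $\mu$-null set. We consider the condition

**(H)** Every $u\in W^{1,2}(\mu)$ has a Hajłasz gradient in $L^2(\mu)$.

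**Theorem 4.**

1. *Let $(\rho_t)_{t\in[0,T]}$ be absolutely continuous with $\mathcal E(\rho_0)<\infty$. Assume either (H), or that $\rho_t\le C\mu$ for all $t$. Then*
$$|\mathcal E(\rho_T)-\mathcal E(\rho_0)|\le\int_0^T\sqrt{\mathcal I(\rho_t)}\,|\dot\rho_t|\,dt .$$
2. *On every such space, with or without (H), and for every density $f_0$, we have $f^\tau_t\to P_tf_0$ in $L^1(\mu)$, locally uniformly in $t\ge0$.*
3. *If (H) holds and $\mathcal E(f_0)<\infty$, then $(P_tf_0)\mu$ is the only EDI curve starting at $f_0\mu$, and it satisfies (EDI) with equality.*

We use the convention $0\cdot\infty=0$. Condition (H) holds on bounded Lipschitz domains with Lebesgue measure [H], and on compact doubling spaces with a $(1,2)$-Poincaré inequality [KZ]. So Theorem 4 also extends the upper gradient theorem of [LS, CFM] to these spaces. Remark 7 shows that part 1 is false without any hypothesis.

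## 2. Known tools

In Sections 2–4, $(X,\mathsf d,\mu)$ is as in Theorem 4. For Lipschitz $u$, let
$$\operatorname{lip}u(x)=\lim_{\delta\downarrow0}\operatorname{Lip}(u|_{B_\delta(x)}).$$
This function is upper semicontinuous. The Cheeger energy $\mathrm{Ch}$ is the $L^2(\mu)$-lower semicontinuous envelope of $\frac12\int(\operatorname{lip}u)^2d\mu$. It is convex and 2-homogeneous, and its domain is $W^{1,2}(\mu)$. One has $2\mathrm{Ch}(u)=\int|Du|^2d\mu$, where $|Du|=|Du|_\mu$ is the minimal relaxed gradient.

The heat flow $P_t$ is the $L^2(\mu)$-gradient flow of $\mathrm{Ch}$. The Fisher information is $\mathcal I(f\mu)=8\,\mathrm{Ch}(\sqrt f)$, and $\mathcal I=+\infty$ on all other probability measures. We use the following published facts.

**(F1) Calculus** ([AGS2, §4]; see [AGS3] for the use of $\operatorname{lip}$ and for (d)).

- (a) For $u\in W^{1,2}$ there are Lipschitz $u_n$ with $u_n\to u$ and $\operatorname{lip}u_n\to|Du|$ in $L^2$. If $|u|\le M$, one can take $|u_n|\le M$.
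- (b) If $u_n\to u$ and $g_n\to g$ in $L^2$, and $|Du_n|\le g_n$, then $u\in W^{1,2}$ and $|Du|\le g$.
- (c) $|Du|=|Dv|$ a.e. on $\{u=v\}$. For Lipschitz $\theta$, $|D\theta(u)|=|\theta'(u)||Du|$. For bounded $u,v$, $|D(uv)|\le|u||Dv|+|v||Du|$.
- (d) If $u$ is Lipschitz and $g\in L^2$ is an upper gradient of $u$, then $|Du|\le g$. In particular $|Du|\le\operatorname{lip}u$.

**(F2) Fisher information** [AGS2, Lemma 4.10, Theorem 7.4]. On densities, $\mathcal I$ is convex and $L^1$-lower semicontinuous. Moreover $\mathcal I\le|\partial\mathcal E|^2$.

**(F3) Heat flow** [AGS2, Theorem 4.16, Lemma 6.1]. $P_t$ preserves mass and constant upper and lower bounds. It is a contraction in $L^2$ and in $L^1$, so it extends to $L^1$. If $f_0$ is a density with $0<c\le f_0\le C$, then $\rho_t=(P_tf_0)\mu$ satisfies $|\dot\rho_t|^2\le\mathcal I(\rho_t)=-\frac d{dt}\mathcal E(\rho_t)$ a.e. and is an EDI curve.

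**(F4) Minimizing movements** [AGS1, Lemma 3.1.3, Theorem 3.1.4, Lemma 3.1.5]. If $\mathcal E(\rho)<\infty$, then
$$
\mathcal E(J_\tau\rho)+\frac{W^2(\rho,J_\tau\rho)}{2\tau}+\frac12\int_0^\tau|\partial\mathcal E|^2(J_r\rho)\,dr\le\mathcal E(\rho), \tag{2}
$$
$$
\frac12|\partial\mathcal E|^2(\rho)=\limsup_{\tau\downarrow0}\frac1\tau\Big[\mathcal E(\rho)-\mathcal E(J_\tau\rho)-\frac{W^2(\rho,J_\tau\rho)}{2\tau}\Big]. \tag{3}
$$

We also need an elementary estimate. Let $\psi$ be Lipschitz and put $L_\delta(x)=\operatorname{Lip}(\psi|_{B_\delta(x)})$. Then
$$|\psi(x)-\psi(y)|\le L_\delta(x)\,\mathsf d(x,y)+\operatorname{Lip}(\psi)\,\mathsf d^2(x,y)/\delta .$$
Integrate against an optimal plan between $\rho$ and $\sigma$. Letting $\sigma\to\rho$ and then $\delta\to0$ gives
$$
\limsup_{\sigma\to\rho}\frac{|\int\psi\,d(\rho-\sigma)|}{W(\rho,\sigma)}\le\|\operatorname{lip}\psi\|_{L^2(\rho)}. \tag{4}
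$$
Along an absolutely continuous curve, $t\mapsto\int\psi\,d\rho_t$ is absolutely continuous. Hence (4) yields
$$
\Big|\int\psi\,d(\rho_t-\rho_s)\Big|\le\int_s^t\|\operatorname{lip}\psi\|_{L^2(\rho_r)}|\dot\rho_r|\,dr. \tag{5}
$$

## 3. The chain rule

Proofs of the chain rule usually regularize in both time and space, and the spatial step uses curvature information; see [CFM]. We regularize only in time. The spatial step is replaced by an approximation result in a weighted Sobolev space.

### Weighted approximation

The first lemma is the standard Lipschitz truncation of [H].

**Lemma 5.** *Let $\nu$ be a finite measure with the same null sets as $\mu$. Let $u\in L^2(\nu)$ have a Hajłasz gradient $G\in L^2(\nu)$. Then there are $2\lambda$-Lipschitz functions $u_\lambda$ such that, as $\lambda\to\infty$,*
$$\lambda^2\nu(u_\lambda\ne u)\to0\qquad\text{and}\qquad u_\lambda\to u\ \text{ in }L^2(\nu).$$
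*Moreover $u\in W^{1,2}(\nu)$.*

*Proof.* Let $K=\max(G,|u|)$. Off a null set, $u$ is $2\lambda$-Lipschitz on $\{K\le\lambda\}$. Extend it to a $2\lambda$-Lipschitz function $u_\lambda$ on $X$ with $|u_\lambda|\le\lambda$. Both convergences follow from $K\in L^2(\nu)$.

For rational $\lambda'\le\lambda$ we have $u_\lambda=u_{\lambda'}$ a.e. on $\{K\le\lambda'\}$. By (F1c) and (F1d), $|Du_\lambda|_\nu\le2\lambda'$ a.e. on that set. Since also $|Du_\lambda|_\nu\le 2\lambda$, we get $|Du_\lambda|_\nu\le2K$ a.e. Now apply (F1b). ∎

For $k\in\mathbb N$ define
$$\beta_k(z)=\max(-k,\min(\log z,k)),\qquad H_k(z)=\int_1^z\beta_k,\qquad \mathcal E_k(f)=\int H_k(f)\,d\mu .$$
The functions $H_k$ are convex, $C^1$ and $k$-Lipschitz, and $0\le H_k\uparrow H$.

The next lemma is a metric analogue of the density results behind Markov uniqueness for weights with finite Fisher information (Röckner–Zhang, Cattiaux–Fradon). For bounded weights, compare [AGS4, §3].

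**Lemma 6.** *Let $f$ be a density with $\mathcal I(f)<\infty$. Assume that (H) holds or that $f$ is bounded. Then there are Lipschitz functions $\psi_n$ with $|\psi_n|\le k$, $\psi_n\to\beta_k(f)$ $\mu$-a.e., and*
$$\limsup_n\int(\operatorname{lip}\psi_n)^2f\,d\mu\le\mathcal I(f).$$

*Proof.* Let $u=\sqrt f$, $\nu=(1+u)^2\mu$ and $w=1/(1+u)$. We first show that $w\in W^{1,2}(\nu)$. If $f$ is bounded, this holds because $\nu$ and $\mu$ are comparable. Under (H), let $G\in L^2(\mu)$ be a Hajłasz gradient of $u$. Then
$$
|w(x)-w(y)|=\frac{|u(x)-u(y)|}{(1+u(x))(1+u(y))}\le\mathsf d(x,y)\Big(\frac{G(x)}{1+u(x)}+\frac{G(y)}{1+u(y)}\Big).
$$
Since $G/(1+u)\in L^2(\nu)$, Lemma 5 applies.

Let $R=e^{k/2}$ and $\chi=\min(1,(R+1-u)^+)$. This is a Lipschitz function of $w$. Hence $\chi\in W^{1,2}(\nu)$, and $|D\chi|_\nu=0$ a.e. on $\{u\le R\}$.

The function $\phi=\beta_k(f)-k$ is a bounded Lipschitz function of $u$, and it vanishes on $\{u\ge R\}$. By (F1c),
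$$\int|D\phi|_\mu^2\,f\,d\mu\le4\int|Du|^2_\mu\,d\mu=\mathcal I(f).$$
By (F1a), choose uniformly bounded Lipschitz $\phi_n$ with $\phi_n\to\phi$ a.e. and $\operatorname{lip}\phi_n\to|D\phi|_\mu$ in $L^2(\mu)$. Then $\chi\phi_n\to\chi\phi=\phi$ in $L^2(\nu)$, and
$$|D(\chi\phi_n)|_\nu\le\chi\operatorname{lip}\phi_n+|\phi_n|\,|D\chi|_\nu .$$
The first term on the right converges to $\chi|D\phi|_\mu$ in $L^2(\nu)$, because $\chi(1+u)$ is bounded. The second converges to $|\phi||D\chi|_\nu=0$ in $L^2(\nu)$, by dominated convergence.

By (F1b), $\phi\in W^{1,2}(\nu)$ and $|D\phi|_\nu\le|D\phi|_\mu$. Finally, apply (F1a) to $\beta_k(f)=\phi+k$ in the space $(X,\mathsf d,\nu)$, pass to an a.e. convergent subsequence, and use $f\mu\le\nu$. ∎

### Proof of Theorem 4(1)

The map $f\mapsto f\mu$, from densities with the $L^1$ topology to $\mathcal P(X)$, is a continuous injection between Polish spaces. It is therefore a Borel isomorphism onto a Borel set. This gives the measurability used below.

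In Steps 1 and 2 we assume that
$$\int_0^T\big(|\dot\rho_t|^2+\mathcal I(\rho_t)\big)dt<\infty. \tag{6}$$
Then $\rho_t=f_t\mu$ for a.e. $t$. Let $S\subset(0,T)$ be the set of Lebesgue points of the Bochner integrable map $t\mapsto f_t\in L^1(\mu)$. It has full measure.

**Step 1: almost all times.** We claim that
$$
|\mathcal E_k(f_t)-\mathcal E_k(f_s)|\le\int_s^t\sqrt{\mathcal I(\rho_r)}\,|\dot\rho_r|\,dr\qquad\text{for all }s<t\text{ in }S. \tag{7}
$$
For $h>0$ put
$$F_t=\frac1h\int_t^{t+h}f_r\,dr,\qquad I_h(t)=\frac1h\int_t^{t+h}\mathcal I(\rho_r)\,dr,\qquad A_h(t)=\frac1h\int_t^{t+h}|\dot\rho_r|^2dr .$$
By (F2) and Jensen's inequality, $\mathcal I(F_t)\le I_h(t)$. The map $t\mapsto F_t$ is Lipschitz into $L^1(\mu)$, with derivative $F_t'=(f_{t+h}-f_t)/h$ for a.e. $t$. At such a time, (5) and Cauchy–Schwarz give, for every Lipschitz $\psi$,
$$\Big|\int\psi F_t'\,d\mu\Big|\le\Big(\int(\operatorname{lip}\psi)^2F_t\,d\mu\Big)^{1/2}A_h(t)^{1/2}.$$
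Insert the functions that Lemma 6 provides for the density $F_t$. Since $\mathcal E_k$ is Lipschitz in $L^1$ and $H_k$ is $C^1$, we obtain
$$\Big|\frac d{dt}\mathcal E_k(F_t)\Big|=\Big|\int\beta_k(F_t)F'_t\,d\mu\Big|\le\sqrt{I_h(t)A_h(t)} .$$
Integrate this between two points of $S$ and let $h\to0$. At these two points $F\to f$ in $L^1(\mu)$. Between them, $I_h\to\mathcal I(\rho_\cdot)$ and $A_h\to|\dot\rho|^2$ in $L^1$. This proves (7).

**Step 2: all times.** Lower semicontinuity alone does not extend (7) to the remaining times, so we prove strong continuity of the curve.

For an interval $J\subset[0,T]$ put $e(J)=\frac12\int_J(|\dot\rho_r|^2+\mathcal I(\rho_r))\,dr$. Choose $s\in S\cap J$ with $|J|\,\mathcal I(\rho_s)\le\int_J\mathcal I(\rho_r)\,dr$, and consider the curve $\sigma_r=\frac12(\rho_r+\rho_s)$. It has the same set $S$ of Lebesgue points, and its densities are bounded if those of $\rho$ are. By convexity of $W^2$ and of $\mathcal I$,
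$$|\dot\sigma_r|\le|\dot\rho_r|,\qquad \int_J\mathcal I(\sigma_r)\,dr\le\int_J\mathcal I(\rho_r)\,dr .$$
Apply Step 1 to both $\rho$ and $\sigma$. For $t\in S\cap J$ this gives
$$|\mathcal E_k(f_t)-\mathcal E_k(f_s)|\le e(J),\qquad \Big|\mathcal E_k\Big(\frac{f_t+f_s}2\Big)-\mathcal E_k(f_s)\Big|\le e(J).$$
Therefore
$$\int\Big[H_k(f_t)+H_k(f_s)-2H_k\Big(\frac{f_t+f_s}2\Big)\Big]d\mu\le3e(J).$$
The integrand is nonnegative, so Fatou's lemma gives the same bound for $H$. Since $H''\ge1/(x+y)$ on $(0,x+y]$,
$$H(x)+H(y)-2H\Big(\frac{x+y}2\Big)\ge\frac{(x-y)^2}{4(x+y)}.$$
By Cauchy–Schwarz,
$$\|f_t-f_s\|_{L^1}^2\le2\int\frac{(f_t-f_s)^2}{f_t+f_s}\,d\mu\le24\,e(J).$$
Now $e(J)\to0$ as $|J|\to0$. So for each $t_0\in[0,T]$, the family $f_t$ is Cauchy in $L^1$ as $S\ni t\to t_0$. By narrow continuity, its limit is a density of $\rho_{t_0}$. Hence (7) holds for all $s<t$ in $[0,T]$. Letting $k\to\infty$ proves the assertion under (6).

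**Step 3: removing (6).** We may assume that $\int_0^T\sqrt{\mathcal I(\rho_t)}|\dot\rho_t|\,dt<\infty$. Arc-length reparametrization [AGS1, Lemma 1.1.4] gives a 1-Lipschitz curve $(\hat\rho_s)_{s\in[0,L]}$ with the same endpoints. The function $g(s)=\sqrt{\mathcal I(\hat\rho_s)}$ satisfies
$$\int_0^Lg\,ds=\int_0^T\sqrt{\mathcal I(\rho_t)}\,|\dot\rho_t|\,dt .$$
The map $\theta(s)=\int_0^s(1+g)^{-1}$ has positive derivative a.e. Its inverse $s(\theta)$ is therefore absolutely continuous, with $s'=1+g(s)$ a.e. The curve $\theta\mapsto\hat\rho_{s(\theta)}$ has speed at most $s'$, and
$$\int (s')^2d\theta=\int_0^L(1+g)\,ds,\qquad\int g(s(\theta))^2d\theta\le\int g(s(\theta))\,s'\,d\theta=\int_0^Lg\,ds .$$
So this curve satisfies (6), and Steps 1 and 2 give the required bound. ∎

**Remark 7.** Theorem 4(1) fails without any hypothesis. Let $(q_j)$ enumerate the rationals in $X=[0,1]$, and let $\mu=w\,dx$ with $1/w=1+\sum_j2^{-j}|x-q_j|^{-1}$. Then $w^{-1/2}\in L^1(dx)$, so $w>0$ a.e. and $\log w\in L^1(dx)$.

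The function $1/w$ is not integrable on any interval. Hence a $C^1$ function can rise by $1$ across any given interval with $\int|u'|^2w$ arbitrarily small. So $\mathrm{Ch}$ vanishes on step functions, and therefore everywhere. Thus $\mathcal I=0$ along the $W$-Lipschitz curve $(1+t\cos\pi x)\,dx$, $0\le t\le\frac12$. But the entropy along this curve is finite and strictly convex in $t$, so it is not constant.

**Corollary 8.** *Consider all EDI curves if (H) holds, and otherwise those with uniformly bounded densities. Within this class a curve is determined by its initial value. It satisfies (EDI) with equality, and $|\dot\rho_t|^2=\mathcal I(\rho_t)$ a.e.*

*Proof.* By Theorem 4(1) and Young's inequality,
$$\mathcal E(\rho_0)-\mathcal E(\rho_T)\le\int_0^T\sqrt{\mathcal I}\,|\dot\rho|\le\frac12\int_0^T(|\dot\rho|^2+\mathcal I).$$
By (EDI), both inequalities are equalities.

For uniqueness we use Gigli's argument [G]. The functionals $W^2$ and $\mathcal I$ are convex, and $\mathcal E$ is strictly convex. So the average of two curves in the class with the same initial value is again in the class. If the two curves differed at time $T$, their average would satisfy (EDI) strictly at $T$, which is impossible. ∎

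## 4. The JKO scheme on a compact space

$L^1$-contraction for JKO steps is due to Jacobs, Kim and Tong [JKT]. Léger and Sylvestre [LSy] prove comparison principles without transport maps. We include a short proof of the version we need.

**Lemma 9.** *Let $f_1,f_2$ be densities, $g_i=J_\tau f_i$, and $\lambda_1,\lambda_2>0$. Then*
$$\int(\lambda_1g_1-\lambda_2g_2)^+d\mu\le\int(\lambda_1f_1-\lambda_2f_2)^+d\mu .$$
*In particular, $J_\tau$ is an $L^1$-contraction and preserves constant upper and lower bounds.*

*Proof.* Let $\mathsf c=\mathsf d^2/(2\tau)$ and $\varphi^{\mathsf c}(x)=\min_y(\mathsf c(x,y)-\varphi(y))$. Let $\mathcal K\subset C(X)$ be the compact convex set of $(\operatorname{diam}X/\tau)$-Lipschitz functions vanishing at a fixed point. By Kantorovich duality, the JKO functional with datum $\rho$ equals $\max_{\varphi\in\mathcal K}\Phi(\sigma,\varphi)$, where
$$\Phi(\sigma,\varphi)=\int\varphi^{\mathsf c}d\rho+\int\varphi\,d\sigma+\mathcal E(\sigma).$$
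For fixed $\varphi$, the unique minimizer of $\Phi(\cdot,\varphi)$ is the Gibbs measure proportional to $e^{-\varphi}\mu$.

Choose $R$ so large that the compact convex set $\{\mathcal E\le R\}$ contains $J_\tau\rho$ and all these Gibbs measures. On $\{\mathcal E\le R\}\times\mathcal K$, the function $\Phi$ is convex and lower semicontinuous in $\sigma$, and concave and continuous in $\varphi$. The minimax theorem gives a saddle point. Hence $J_\tau\rho$ is proportional to $e^{-\varphi}\mu$ for a Kantorovich potential $\varphi$ between $\rho$ and $J_\tau\rho$.

After adding constants, we thus have potentials $\varphi_i$ with $\lambda_ig_i=e^{-\varphi_i}$. Let $\pi_i$ be an optimal plan from $f_i\mu$ to $g_i\mu$. On its support, $\varphi_i^{\mathsf c}(x)+\varphi_i(y)=\mathsf c(x,y)$. Put
$$A=\{\varphi_1<\varphi_2\}=\{\lambda_1g_1>\lambda_2g_2\},\qquad B=\{\varphi_1^{\mathsf c}>\varphi_2^{\mathsf c}\}.$$

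- If $(x,y)\in\operatorname{spt}\pi_1$ and $y\in A$, then $\varphi_1^{\mathsf c}(x)>\mathsf c(x,y)-\varphi_2(y)\ge\varphi_2^{\mathsf c}(x)$, so $x\in B$. Hence $\int_Ag_1\le\int_Bf_1$.
- If $(x,y)\in\operatorname{spt}\pi_2$ and $x\in B$, then $\mathsf c(x,y)-\varphi_2(y)<\varphi_1^{\mathsf c}(x)\le\mathsf c(x,y)-\varphi_1(y)$, so $y\in A$. Hence $\int_Bf_2\le\int_Ag_2$.

Therefore $\int_A(\lambda_1g_1-\lambda_2g_2)\le\int_B(\lambda_1f_1-\lambda_2f_2)$, which proves the inequality. The bounds follow because $J_\tau$ fixes the constant density. ∎

### Proof of Theorem 4(2) and 4(3)

**Limits are EDI curves.** Assume first that $\mathcal E(\rho_0)<\infty$, and write $\rho^n=J_\tau^n\rho_0$. For $t\in(n\tau,(n+1)\tau]$ put
$$v_t^\tau=W(\rho^n,\rho^{n+1})/\tau,\qquad \tilde\rho_t^\tau=J_{t-n\tau}\rho^n .$$
Summing (2) and using (F2) gives, for all $T\ge0$,
$$\mathcal E(\rho_T^\tau)+\frac12\int_0^T\big((v_t^\tau)^2+\mathcal I(\tilde\rho_t^\tau)\big)dt\le\mathcal E(\rho_0).$$
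Also $W(\rho_s^\tau,\rho_t^\tau)\le\int_s^{t+\tau}v^\tau$ for $s<t$, and $W(\rho_t^\tau,\tilde\rho_t^\tau)\le2\sqrt{2\tau\mathcal E(\rho_0)}$.

By the Arzelà–Ascoli argument, every sequence $\tau\to0$ has a subsequence along which $v^\tau\rightharpoonup v$ in $L^2(0,\infty)$, and both interpolants converge in $W$, locally uniformly, to a curve $\rho_t=f_t\mu$ with $|\dot\rho|\le v$. All entropies are at most $\mathcal E(\rho_0)$, so the densities converge weakly in $L^1$ by the Dunford–Pettis theorem.

By (F2), $\mathcal I$ is weakly lower semicontinuous in $L^1$. Fatou's lemma then shows that, whenever $T_\tau\to T$,
$$
\mathcal E(\rho_T)\le\liminf\mathcal E(\rho^\tau_{T_\tau})\le\limsup\mathcal E(\rho^\tau_{T_\tau})\le\mathcal E(\rho_0)-\frac12\int_0^T\big(|\dot\rho_t|^2+\mathcal I(\rho_t)\big)dt. \tag{8}
$$
So $\rho$ is an EDI curve.

**Bounded data.** Suppose $0<c\le f_0\le C$. By Lemma 9, $c\le f^\tau_t\le C$, and the same holds for $f_t$. By (F3) and Corollary 8, $f_t=P_tf_0$ and all inequalities in (8) are equalities. Since $H''\ge1/C$ on $[c,C]$,
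$$\frac1{2C}\|f^\tau_{T_\tau}-f_T\|_{L^2}^2\le\mathcal E(f^\tau_{T_\tau})-\mathcal E(f_T)-\int(f^\tau_{T_\tau}-f_T)\log f_T\,d\mu\longrightarrow0 .$$
The limit does not depend on the subsequence, the times $T_\tau\to T$ are arbitrary, and $t\mapsto P_tf_0$ is continuous. So the whole family converges in $L^1$, locally uniformly in time.

**General data.** Densities bounded above and away from zero are $L^1$-dense among all densities. Both $J_\tau$ and $P_t$ are $L^1$-contractions. This proves part 2.

If $\mathcal E(f_0)<\infty$, the EDI curve in (8) is therefore $(P_tf_0)\mu$. Part 3 now follows from Corollary 8. ∎

## 5. The Sobolev space of the sticky domain

We return to $X=\overline\Omega$, and write $\|u\|_V^2=\|u\|_{L^2(\mu)}^2+Q_1(u)$.

For small $\delta>0$, the layer $\Omega_\delta=\{y\in\Omega:\operatorname{dist}(y,\Gamma)<\delta\}$ is covered by finitely many cylinders. After a rigid motion, each has the form
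$$Z=\{(z,\Lambda(z)+s):\ |z|<r,\ 0<s<r\}\subset\Omega,\qquad r<1. \tag{9}$$
Here $\Lambda$ is Lipschitz, the bases $\{s=0\}$ form an open cover of $\Gamma$, and $s\le C\operatorname{dist}(\cdot,\Gamma)$ on $Z$. The coordinates $(z,s)$ are bi-Lipschitz and preserve volume.

The measure $\mu$ is not doubling, so (H) needs a direct proof.

**Lemma 10.** *Every $u\in V$ has a Hajłasz gradient $G$ for the Euclidean distance with $\|G\|_{L^2(\mu)}\le C\|u\|_V$.*

*Proof.* On a bounded Lipschitz domain, every $H^1$ function has a Hajłasz gradient whose $L^2$ norm is controlled by its $H^1$ norm [H]. This gives $G_\Omega\in L^2(\Omega)$, valid for pairs of points in $\Omega$. Applied in the boundary charts, it gives $G_\Gamma\in L^2(\Gamma)$, valid for pairs in $\Gamma$. Here and below, pairs at distance bounded from below are handled by adding $C|u|$ to the gradient.

It remains to treat $x\in\Gamma$ and $y\in\Omega_\delta$. In the first cylinder containing $y$, write $y=(z,s)$ and set $p(y)=(z,0)\in\Gamma$. Then
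$$|y-p(y)|\le C|x-y|,\qquad p_\#(\mathcal L^N|_{\Omega_\delta})\le C\mathcal H^{N-1}|_\Gamma .$$
Because $u|_\Gamma$ is the trace of $u|_\Omega$, for a.e. $y$ we have
$$R(y):=\frac{|u(y)-u(p(y))|}{|y-p(y)|}\le\frac1s\int_0^s|\partial_su(z,s')|\,ds' .$$
Hardy's inequality gives $\|R\|_{L^2(\Omega_\delta)}\le C\|\nabla u\|_{L^2(\Omega)}$. Outside null sets of $x$ and of $y$,
$$|u(x)-u(y)|\le|u(x)-u(p(y))|+|u(p(y))-u(y)|\le C|x-y|\big(G_\Gamma(x)+G_\Gamma(p(y))+R(y)\big).$$
So we may take $G=C(G_\Gamma+|u|)$ on $\Gamma$, and $G=C\big(G_\Omega+|u|+1_{\Omega_\delta}(G_\Gamma\circ p+R)\big)$ in $\Omega$. ∎

**Lemma 11.** *Let $u$ be Lipschitz on $\Gamma$ and let $\ell:\Gamma\to[0,\infty)$. Suppose that for each $x\in\Gamma$ and $M>\ell(x)$ there is a neighbourhood of $x$ in $\Gamma$ in which all Lipschitz curves $\xi$ satisfy*
$$|u(\xi_1)-u(\xi_0)|\le M\operatorname{length}(\xi).$$
*Then $|\nabla_\Gamma u|\le\ell$ a.e.*

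*Proof.* Let $\Psi(z)=(z,\Lambda(z))$ be a chart. Apply the hypothesis to images of segments. At each point of the neighbourhood where $\Psi$ and $u\circ\Psi$ are differentiable, we get $|\partial_e(u\circ\Psi)|\le M|\partial_e\Psi|$ for all directions $e$. So $|\nabla_\Gamma u|\le M$ a.e. in the neighbourhood. A countable subcover gives this bound a.e. on $\{\ell<M\}$. Now let $M$ range over the rationals. ∎

**Proposition 12.** *If $a\ge1$ and $\mathsf d$ is $a$-admissible, then $2\mathrm{Ch}=Q_a$. Consequently $W^{1,2}(\mu)=V$, $\mathcal I=\mathcal D$, $P_t=S_t^a$, and (H) holds.*

*Proof.* For Lipschitz $u$, put $g_u=|\nabla u|$ in $\Omega$ and $g_u=\sqrt a\,|\nabla_\Gamma u|$ on $\Gamma$. Then $Q_a(u)=\int g_u^2\,d\mu$.

*Lower bound.* Clearly $g_u\le\operatorname{lip}u$ a.e. in $\Omega$. A curve $\xi$ in $\Gamma$ satisfies $\mathsf d(\xi_0,\xi_1)\le a^{-1/2}\operatorname{length}(\xi)$. So Lemma 11, with $\ell=a^{-1/2}\operatorname{lip}u$, gives $g_u\le\operatorname{lip}u$ a.e. on $\Gamma$. Since $Q_a$ is lower semicontinuous on $L^2(\mu)$, it follows that $Q_a\le2\mathrm{Ch}$.

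*Upper bound for Lipschitz $u$.* By Rademacher's theorem there is a Borel $\mu$-null set $E$ with two properties. First, $u$ is differentiable on $\Omega\setminus E$. Second, for $x\in\Gamma\setminus E$,
$$u(y)-u(x)=\nabla_\Gamma u(x)\cdot(y-x)+o(|y-x|)\qquad\text{as }\Gamma\ni y\to x.$$
Redefine $g_u=\operatorname{Lip}_{\mathsf d}(u)$ on $E$. Let $\xi$ be an absolutely continuous curve, with $\mathsf d$-speed $|\dot\xi|$. We check that $|(u\circ\xi)'|\le g_u(\xi)|\dot\xi|$ for a.e. $t$.

- If $\xi_t\in E$, this is immediate.
- If $\xi_t\in\Omega\setminus E$, it holds because $|\dot\xi_t|=|\xi'_t|$.
- If $\xi_t\in\Gamma\setminus E$, we may assume that $t$ is not one of the countably many isolated points of $\xi^{-1}(\Gamma)$. Difference quotients along $\xi^{-1}(\Gamma)$ give $|(u\circ\xi)'(t)|\le|\nabla_\Gamma u(\xi_t)||\xi_t'|$. Admissibility gives $|\xi_t'|\le\sqrt a\,|\dot\xi_t|$.

So $g_u$ is an upper gradient of $u$, and (F1d) yields $2\mathrm{Ch}(u)\le Q_a(u)$.

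*Upper bound for $u\in V$.* Take the truncations $u_\lambda$ given by Lemmas 10 and 5. The interior and tangential gradients of $u_\lambda$ agree with those of $u$ a.e. on $\{u_\lambda=u\}$. Therefore
$$2\mathrm{Ch}(u_\lambda)\le Q_a(u_\lambda)\le Q_a(u)+C\lambda^2\mu(u_\lambda\ne u).$$
Letting $\lambda\to\infty$ gives $2\mathrm{Ch}(u)\le Q_a(u)$.

Finally, (H) follows from Lemma 10, because $\mathsf d$ is bi-Lipschitz equivalent to the Euclidean distance. ∎

We record some standard consequences of the Sobolev and Rellich theorems on $\Omega$ and on $\Gamma$. The space $V$ embeds in $L^q(\mu)$ for some $q>2$, and compactly in $L^2(\mu)$. Since $Q_a$ vanishes only on constants, it satisfies a Poincaré inequality. By [BGL, §§5.1, 6.2, 6.3], these Sobolev and Poincaré inequalities imply that, for every $t>0$ and some $\lambda>0$,
$$
\|S_t^a\|_{L^1\to L^\infty}<\infty,\qquad 2\lambda\,(\mathcal E-\min\mathcal E)\le\mathcal D. \tag{10}
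$$

## 6. The slope: proof of Theorem 3

Both counterexamples use the same mechanism. Moving a mass $m$ from a layer of thickness $h$ onto $\Gamma$ costs at most $h\sqrt m$ in $W$. It can lower the entropy by about $m\log(1/h)$, and the Fisher information does not control this logarithm.

We work in one cylinder (9) and write $\eta(x)=x\log x$. On densities, $\mathcal E$ and $\int\eta(f)\,d\mu$ differ by a constant.

**Part 1.** Take $\zeta\in C_c^\infty(\{|z|<r,\ |s|<r\})$ with $\zeta(0,0)\ne0$. Define
$$f(z,s)=\zeta(z,s)^2\,s\,|\log s|^{-3/2}\quad\text{in }Z,\qquad f=0\quad\text{on }\overline\Omega\setminus Z,$$
and scale $\zeta$ so that $f$ is a density. This function is continuous, and it is $C^1$ if $\Gamma$ is smooth.

The squared derivative of $s^{1/2}|\log s|^{-3/4}$ is $O(s^{-1}|\log s|^{-3/2})$, which is integrable at $0$. So $\sqrt f\in H_0^1(\Omega)$. Since $f=0$ on $\Gamma$, we have $\mathcal D(f)<\infty$.

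Let $\sigma_h$ be obtained from $\rho=f\mu$ by moving all the mass in $\{0<s<h\}$ to $\Gamma$ along $(z,s)\mapsto(z,0)$. The moved mass is $m_h\asymp h^2|\log h|^{-3/2}$, and $W(\rho,\sigma_h)\le h\sqrt{m_h}$.

Put $\bar f(z)=\frac1h\int_0^hf(z,s)\,ds$ and $j=\sqrt{1+|\nabla\Lambda|^2}\ge1$. The new boundary density is $bh\bar f/j$. By Jensen's inequality in $s$,
$$
\mathcal E(\rho)-\mathcal E(\sigma_h)\ge bh\int\eta(\bar f)\,dz-\int\eta\Big(\frac{bh\bar f}j\Big)j\,dz=bh\int\bar f\log\frac j{bh}\,dz\ge m_h\log\frac1{bh}.
$$
Hence, as $h\to0$,
$$\frac{\mathcal E(\rho)-\mathcal E(\sigma_h)}{W(\rho,\sigma_h)}\ge\frac{\sqrt{m_h}}h\log\frac1{bh}\asymp|\log h|^{1/4}\longrightarrow\infty .$$

**Part 2.** Take a nonzero $\zeta\in C_c^\infty(\{|z|<1,\ \frac12<s<1\})$. For large $k$ put
$$h_k=e^{-k^2},\qquad\lambda_k=k^{-2}h_k^{2-N},\qquad u_k(z,s)=\sqrt{\lambda_k}\,\zeta(z/h_k,s/h_k).$$
The supports are disjoint and $\int|\nabla u_k|^2\le Ck^{-2}$. So $U=\sum u_k\in H_0^1(\Omega)$. Let $f=A(1+U^2)$ in $\Omega$ and $f=A$ on $\Gamma$, where $A$ is the normalizing constant. Then $f\ge A$ and $\mathcal D(f)<\infty$.

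Let $\sigma_k$ be obtained by moving the measure $Au_k^2\mu$ to $\Gamma$ as before. Its mass is $m_k\asymp k^{-2}h_k^2$.

Since $\eta(A+y)-\eta(A)\ge\eta(y)$ for $y\ge 0$, the interior entropy drops by at least
$$\int\eta(Au_k^2)\,d\mu\ge m_k(\log\lambda_k-C).$$
The added boundary density is at most $C\lambda_kh_k$, and $\eta(A+y)-\eta(A)\le y(1+\log(A+y))$. So the boundary entropy rises by at most $m_k(\log(1+\lambda_kh_k)+C)$.

For $N\ge3$ we have $\lambda_k/(1+\lambda_kh_k)\ge\frac12\min(\lambda_k,h_k^{-1})\ge\frac12k^{-2}h_k^{-1}$. Therefore
$$\frac{\mathcal E(f)-\mathcal E(\sigma_k)}{W(f\mu,\sigma_k)}\ge\frac{\sqrt{m_k}}{h_k}\,(k^2-2\log k-C)\asymp k\longrightarrow\infty .$$

**Part 3.** By (F2) and Proposition 12, $\mathcal D\le|\partial\mathcal E|^2$. For the converse we may assume that $\mathcal D(f)<\infty$, so that $\phi=\log f\in V$. Write $\rho=f\mu$.

Take Lipschitz approximations $\phi_n$ of $\phi$ from (F1a). Then
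$$\limsup Q_a(\phi_n)\le\lim\int(\operatorname{lip}\phi_n)^2d\mu=Q_a(\phi),$$
so $\phi_n\to\phi$ strongly in the Hilbert space $V$. By Lemma 10, $\phi-\phi_n$ has a Hajłasz gradient $G_n$ for $\mathsf d$ with $G_n\to0$ in $L^2(\mu)$.

Let $\sigma_\tau=J_\tau\rho$ and $w_\tau=W(\rho,\sigma_\tau)$, which tends to $0$ with $\tau$. By Lemma 9, $\sigma_\tau\le C\mu$. Both marginals of an optimal plan between $\rho$ and $\sigma_\tau$ are thus at most $C\mu$. Integrating the Hajłasz inequality against this plan gives
$$\Big|\int(\phi-\phi_n)\,d(\rho-\sigma_\tau)\Big|\le2\sqrt C\,\|G_n\|_{L^2(\mu)}\,w_\tau .$$
By convexity of $H$ and by (4), for fixed $n$ and $\tau\to0$,
$$\mathcal E(\rho)-\mathcal E(\sigma_\tau)\le\int\phi\,d(\rho-\sigma_\tau)\le(B_n+o(1))\,w_\tau,$$
where $B_n=\|\operatorname{lip}\phi_n\|_{L^2(\rho)}+2\sqrt C\|G_n\|_{L^2(\mu)}$. Formula (3) and Young's inequality give $|\partial\mathcal E|(\rho)\le B_n$. Finally, $B_n^2\to\int|D\log f|^2f\,d\mu=\mathcal D(f)$.

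**Part 4.** Suppose that $f_n\mu\to\rho$ narrowly and that $\mathcal D(f_n)$ is bounded. Then $(\sqrt{f_n})$ is bounded in $V$, hence precompact in $L^2(\mu)$. So $f_n$ converges in $L^1$, and (F2) gives $\mathcal D(\rho)\le\liminf\mathcal D(f_n)$. Thus $\mathcal D$ is a narrowly lower semicontinuous minorant of $|\partial\mathcal E|^2$.

Conversely, let $\mathcal D(f)<\infty$. Put $f_k=\alpha_k\min(k,\max(f,1/k))$, where the normalizing constants $\alpha_k$ tend to $1$. Then $f_k\to f$ in $L^1$ with bounded entropies. By part 3,
$$|\partial\mathcal E|^2(f_k)=\mathcal D(f_k)\le\alpha_k\mathcal D(f).$$
So the envelope is at most $\mathcal D$. ∎

## 7. Proof of Theorem 1

By Proposition 12, Theorem 4 applies with (H), with $\mathcal I=\mathcal D$ and with $P_t=S_t^a$.

**Part 1** is Theorem 4(1).

**Part 2.** Theorem 4(2) gives uniform convergence on each interval $[0,T]$. Let $f_\infty=1/\mu(\overline\Omega)$. Both $J_\tau$ and $S_t^a$ are $L^1$-contractions that fix $f_\infty$, so
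$$\sup_{t\ge T}\|f_t^\tau-f_t\|_{L^1}\le\|f_T^\tau-f_\infty\|_{L^1}+\|f_T-f_\infty\|_{L^1}.$$
As $\tau\to0$, the right side tends to $2\|f_T-f_\infty\|_{L^1}$. This tends to $0$ as $T\to\infty$, by the Poincaré inequality and the density of $L^2$ in $L^1$.

**Part 3.** Constant bounds are preserved by (F3), and $f_t$ is bounded for $t>0$ by (10). For the lower bound we use Nash's logarithmic argument [N]. After an arbitrarily small shift in time, we may assume that $f_t\le M$ for all $t\ge0$.

Put $\kappa=f_\infty/2$. From $1\le\frac12+M\mu(f_t\ge\kappa)$ we get $\mu(f_t\ge\kappa)\ge1/(2M)$. For $\varepsilon\in(0,1)$ let
$$L_t=\log(f_t+\varepsilon),\qquad y(t)=\log\kappa-f_\infty\int L_t\,d\mu .$$
Testing the equation with $1/(f_t+\varepsilon)$ gives $y'=-f_\infty Q_a(L_t)$. On $\{f_t\ge\kappa\}$, the function $L_t$ exceeds its mean by at least $y(t)$. The Poincaré inequality therefore gives $y'\le-c\,(y^+)^2$, with $c>0$ independent of $\varepsilon$. Hence $y(t)\le1/(ct)$.

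Since also $L_t\le\log(M+1)$, the norm $\|L_t\|_{L^1}$ is bounded uniformly in $\varepsilon$ for each $t>0$. Jensen's inequality for the Markov operator $S_t^a$ gives
$$\log(f_{2t}+\varepsilon)\ge S_t^aL_t\ge-\|S_t^a\|_{L^1\to L^\infty}\|L_t\|_{L^1}.$$
Letting $\varepsilon\to0$ bounds $f_{2t}$ away from zero. The slope identity now follows from Theorem 3(3).

**Part 4.** Uniqueness and the dissipation identities follow from Theorem 4(3), Corollary 8 and part 3. The exponential decay follows from $-\frac d{dt}\mathcal E(\rho_t)=\mathcal D(\rho_t)$ and (10). ∎

Since $|\partial\mathcal E|\ge\sqrt{\mathcal D}$, the local slope is also a strong upper gradient. For initial data of finite entropy, the solution of (1) is thus the unique curve of maximal slope for either of the two upper gradients.

## 8. Slow boundary diffusion: proof of Theorem 2

By Theorem 4(2), the scheme converges to the heat flow $P_t$ of $(\overline\Omega,\mathsf d,\mu)$. Suppose, for a contradiction, that $P_tf_0=S_t^af_0$ for all $t>0$ and all smooth positive densities $f_0$.

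**The energies agree.** Both semigroups commute with adding constants and with multiplication by positive numbers, and both are $L^2$-contractions. So they agree on all smooth functions, and then on $L^2(\mu)$.

Let $u_t$ be the gradient flow, started at $u$, of a densely defined, convex, lower semicontinuous, 2-homogeneous functional $\Psi$. Then $\frac d{dt}\|u_t\|^2=-4\Psi(u_t)$, and $\Psi(u_t)\uparrow\Psi(u)$ as $t\downarrow0$. So the flow determines $\Psi$. Hence
$$2\mathrm{Ch}=Q_a. \tag{11}$$

**An interior bound.** Let $u$ and $\chi$ be $\mathsf d$-Lipschitz. By (11) they lie in the domain of $Q_a$. In $\Omega$,
$$|\nabla(\chi\cos ku)|^2+|\nabla(\chi\sin ku)|^2=k^2\chi^2|\nabla u|^2+|\nabla\chi|^2 .$$
We also have $\operatorname{lip}(\chi\cos ku)\le k|\chi\sin ku|\operatorname{lip}u+\operatorname{lip}\chi$, and similarly for the sine. So (11) gives
$$bk^2\int_\Omega\chi^2|\nabla u|^2\le Q_a(\chi\cos ku)+Q_a(\chi\sin ku)\le k^2\int\chi^2(\operatorname{lip}u)^2d\mu+O(k).$$
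Divide by $k^2$ and let $k\to\infty$. The $\mathsf d$-Lipschitz functions $\chi$ are dense in $C(\overline\Omega)$, so
$$|\nabla u|\le\operatorname{lip}u\quad\text{a.e. in }\Omega.$$
In particular, the continuous function $u$ is Lipschitz on $\overline\Omega$ for the Euclidean distance.

**The bound passes to the boundary.** Let $x\in\Gamma$ and $M>\operatorname{lip}u(x)$. The function $\operatorname{lip}u$ is upper semicontinuous and $\mathsf d$ induces the usual topology. So $|\nabla u|\le M$ a.e. in $\Omega\cap B$, for some Euclidean ball $B$ around $x$.

Let $\xi$ be a Lipschitz curve in $\Gamma$ close enough to $x$. A small vertical translation in the chart (9) moves it into $\Omega\cap B$ without changing its length. Letting the translation tend to zero gives $|u(\xi_1)-u(\xi_0)|\le M\operatorname{length}(\xi)$. By Lemma 11, $|\nabla_\Gamma u|\le\operatorname{lip}u$ a.e. on $\Gamma$.

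**Conclusion.** We have shown that $Q_1(u)\le\int(\operatorname{lip}u)^2d\mu$ for every $\mathsf d$-Lipschitz $u$. Since $Q_1$ is lower semicontinuous, $Q_1\le2\mathrm{Ch}=Q_a$. But $N\ge2$, so some coordinate function has a nonzero tangential gradient on $\Gamma$. For this function $Q_a<Q_1$, because $a<1$. This is a contradiction. ∎
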